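\documentclass[12pt]{amsart}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}

\begin{document}

\title[Decompositions with prescribed entropy]{Decompositions of factor codes between sofic shifts with prescribed intermediate entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which entropies occur for the intermediate shift when a factor code $X\to Y$ between sofic shifts is written as a composition of two factor codes. For mixing $X$ they are exactly the logarithms of Perron numbers in $[h(Y),h(X)]$, as conjectured by Hong, Jung and Lee. When $X$ is of finite type, every such value above $h(Y)$ is attained by an intermediate shift of finite type. At $h(Y)$ itself the finite type part of the conjecture can fail: it holds for all codes onto a given mixing sofic shift $Y$ exactly when $Y$ is almost of finite type.
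\end{abstract}

\maketitle

\section{Introduction}

A code between shift spaces is often studied by writing it as a composition of simpler ones, the model being Williams' reduction of conjugacies to splittings and amalgamations \cite{Wil}. Decompositions of finite-to-one codes are scarce. By a theorem of Boyle \cite{Boy}, a finite-to-one factor code between irreducible shifts of finite type passes through such shifts in only finitely many ways, up to conjugacy. A code that lowers entropy has many more decompositions, and one would like to know which entropies the shift in the middle can have.

Following Hong, Jung and Lee \cite{HJL}, we attach to a factor code $\phi:X\to Y$ the set
\[
\cS(\phi)=\{h(Z): \phi \text{ is a composition of factor codes } X\to Z\to Y\}.
\]
We write $\cS_0(\phi)$ for the subset obtained by requiring $Z$ to be of finite type.

For codes between irreducible shifts of finite type, Boyle and Tuncel \cite{BT} found that every point of $\cS_0(\phi)$ above $h(Y)$ is a limit point of this set. Lindenstrauss \cite{Lin} realized every number in $[h(Y),h(X)]$ by an intermediate system that need not be a shift space. Hong, Jung and Lee proved that $\cS(\phi)$ is dense in this interval when $X$ is sofic, and that $\cS_0(\phi)$ is dense when $X$ is of finite type. McGoff and Pavlov \cite{MP} extended the density of $\cS(\phi)$ to subshifts over all countable amenable groups.

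These results do not say whether a given interior value is attained by a shift space. Let $\cP$ be the set of logarithms of Perron numbers. If $X$ is mixing and sofic, then $\cS(\phi)\subset\cP$. It was conjectured in \cite[Conjecture 3.6]{HJL} that for such $X$
\[
\cS(\phi)=[h(Y),h(X)]\cap\cP,
\]
and that $\cS_0(\phi)$ is the same set if $X$ is also of finite type.

In \S3 we compute $\cS(\phi)$ for every sofic $X$, with no irreducibility assumption. A \emph{component} of $X$ is a maximal irreducible subshift $C$, and its \emph{period} $p(C)$ is the period of its Fischer cover. Taking the union over the finitely many components of $X$, put
\[
\cE(\phi)=\bigcup_C\ \{h: h(Y)<h\le h(C)\text{ and } p(C)\,h\in\cP\}.
\]

\begin{thm}\label{thm:main}
Let $\phi:X\to Y$ be a factor code between sofic shifts. Then
\[
\cS(\phi)=\{h(Y)\}\cup\cE(\phi).
\]
If $X$ is of finite type, then $\cS_0(\phi)\setminus\{h(Y)\}=\cE(\phi)$.

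In particular, $\cS(\phi)=[h(Y),h(X)]\cap\cP$ when $X$ is mixing, and $\cS_0(\phi)=\cS(\phi)$ when $X$ and $Y$ are both of finite type.
\end{thm}

This proves all of the conjecture except the assertion that $h(Y)\in\cS_0(\phi)$ for strictly sofic $Y$. That assertion is false, and Example \ref{exam} gives a counterexample with two vertices. In \S4 we find the shifts $Y$ for which it is true. Recall that $Y$ is \emph{almost of finite type} if it is the image of an irreducible shift of finite type under a bi-closing code.

\begin{thm}\label{thm:endpoint}
Let $Y$ be an irreducible (resp.\ mixing) sofic shift. Then $h(Y)\in\cS_0(\phi)$ for every factor code $\phi$ from an irreducible (resp.\ mixing) shift of finite type onto $Y$ if and only if $Y$ is almost of finite type. For an individual such code $\phi$, it is decidable whether $h(Y)\in\cS_0(\phi)$.
\end{thm}

The ``if'' part is a consequence of a theorem of Boyle, Kitchens and Marcus \cite{BKM}. For $X$ of finite type, the two theorems leave one question open: whether the single number $h(Y)$ belongs to $\cS_0(\phi)$ when $X$ is reducible and $Y$ is strictly sofic.

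\section{Background}

Our reference for the standard facts in this section is \cite{LM}. We write $\B_n(X)$ for the set of words of length $n$ in a shift space $X$, $\B(X)$ for its language, and $\X_G$ for the edge shift of a graph $G$. For every $n$ we have $h(X)\le\frac1n\log|\B_n(X)|$. A proper subshift of an irreducible sofic shift has smaller entropy. A word $w$ is \emph{synchronizing} for $X$ if $uw,wv\in\B(X)$ implies $uwv\in\B(X)$. A shift is of finite type exactly when all its sufficiently long words are synchronizing.

Given codes $\phi$ and $\psi$ on $X$, we say that $\psi$ \emph{refines} $\phi$ if $\phi=\eta\circ\psi$ for a code $\eta$ on $\psi(X)$. Thus $\cS(\phi)$ is the set of numbers $h(\psi(X))$ with $\psi$ refining $\phi$.

The \emph{Fischer cover} of an irreducible sofic shift $C$ is its minimal right-resolving presentation. Its graph is irreducible, and we denote the period of this graph by $p(C)$. This is the usual period if $C$ is of finite type, and it is $1$ if $C$ is mixing. A word of $C$ is \emph{focusing} if all paths of the cover with that label end at the same vertex. Focusing words exist and are synchronizing, and a word of $C$ that contains a focusing word is itself focusing. A point in which a focusing word occurs infinitely often to the left has a unique preimage in the cover.

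A \emph{Perron number} is a real algebraic integer $\theta\ge1$ whose other conjugates have modulus less than $\theta$. The entropy of a mixing sofic shift lies in $\cP$.

A code is \emph{right} (resp.\ \emph{left}) \emph{closing} if it never identifies two distinct left (resp.\ right) asymptotic points, and \emph{bi-closing} if it is both. If $\eta$ is a code on an irreducible shift of finite type $Z$ with $h(\eta(Z))=h(Z)$, then $\eta$ is finite-to-one and \emph{has no diamonds}: it never identifies two distinct points that differ in only finitely many coordinates \cite[Theorem 8.1.16]{LM}.

\begin{lem}\label{lem:comp}
Let $X$ be a sofic shift and $\psi$ a code on $X$.
\begin{enumerate}
\item $X$ has finitely many components, they are sofic, and $h(\psi(X))$ is the largest of the numbers $h(\psi(C))$ over the components $C$.
\item Each component has a focusing word that occurs in no other component.
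\item $p(C)\,h(\psi(C))\in\cP$ for each component $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a graph $G$ with two labelings, one presenting $X$ and the other giving the image under $\psi$. An irreducible subshift of $X$ has a point in which each of its words occurs infinitely often to the right. A path presenting this point eventually stays in one irreducible component of $G$. Hence the components of $X$ are the maximal ones among the shifts presented by the irreducible components of $G$. The entropy formula holds because every path in $G$ consists of boundedly many pieces lying in irreducible components and boundedly many further edges.

(2) For each component $C'\ne C$, some word of $C$ does not occur in $C'$. Take a word of $C$ that contains all these words and a focusing word.

(3) The shift $\psi(C)$ is presented by a higher edge graph of the Fischer cover of $C$. The $p(C)$-th power of this graph is a disjoint union of primitive graphs. So $p(C)\,h(\psi(C))$ is the largest of the entropies of finitely many mixing sofic shifts.
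\end{proof}

\section{Decompositions with prescribed entropy}

The intermediate shifts of \cite{HJL} retain part of a point of $X$ and apply $\phi$ to the rest, and their entropy is estimated by a limiting argument. To attain a given value we need refinements whose entropy satisfies an exact equation with adjustable coefficients. The next proposition provides them.

The refinement records the positions of certain markers. Between two nearby markers it retains as much information as we choose. Across a long gap it retains exactly $M$ versions of each image word, where $M$ is chosen to clear a denominator. Markers and first-return generating functions are standard tools. Selecting preimages lexicographically is an idea from \cite{MPW}, and markers separated by selected preimages are used in \cite[\S3]{MMTW} to make a code injective on a large subshift.

\begin{prop}\label{prop:marker}
Let $\phi$ be a code on a sofic shift $X$ and $C$ a component of period $p$. Suppose that $h(\phi(C))<h<h(C)$ and that $\theta=e^{ph}$ is a Perron number. Then there are integers $M\ge2$ and $b_n,c_n\ge0$ $(n\ge1)$ with the following properties.
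\begin{enumerate}
\item $Mb_n\le c_n$ for all $n$, $\ b_n^{1/n}\to e^{p\,h(\phi(C))}$, and $c_n/\theta^n\to\infty$.
\item The number $\xi=1-M\sum_n b_n\theta^{-n}$ is a positive element of $\setZ[\theta,\theta^{-1}]$.
\item Call a sequence of integers $(a_n)$ \emph{admissible} if $b_n\le a_n\le c_n$ for all $n$ and $a_n=Mb_n$ for all large $n$. For each admissible sequence, with $f(t)=\sum_n a_nt^n$, there is a refinement $\psi$ of $\phi$ such that
\[
e^{-p\,h(\psi(C))}=\sup\{t>0:f(t)<1\}
\]
and $h(\psi(C'))=h(\phi(C'))$ for every component $C'\ne C$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a long focusing word $w$ of $C$ that occurs in no other component, and pass to the $|w|$-th higher block shift. Then $w$ becomes a symbol $s$, which is synchronizing for $C$. We may assume that $\phi$ is a $1$-block code and, if $X$ is of finite type, that $X$ is $1$-step. Fix an order on the alphabet.

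\smallskip
\emph{Step 1: Loops and the choice of $M$.}
A \emph{loop} is a word $u$, possibly empty, such that $us$ begins with $s$ and belongs to $\B(C)$. Loops can be concatenated freely. Cutting before each $s$ factors a loop uniquely into \emph{prime} loops, that is, loops containing $s$ once.

Before recoding, a loop corresponds to a word that begins and ends with $w$. So it gives a closed path of the same length as the loop in the Fischer cover. Hence the length of a loop is a multiple of $p$. All large multiples of $p$ occur, since the cover is irreducible of period $p$.

Let $\cL_n$ be the set of loops of length $np$. Any word of $C$ extends to a loop by boundedly many symbols, and can then be padded with another loop. So there is a constant $D$ such that every word of $C$ of length $(n-D)p$ occurs in a member of $\cL_n$. It follows that
\begin{equation}\label{eq:growth}
|\cL_n|^{1/n}\to e^{p\,h(C)},\qquad |\phi(\cL_n)|^{1/n}\to e^{p\,h(\phi(C))}.
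\end{equation}

The loops form a regular language, and hence so do their images. Therefore
\[
B(t)=\sum_{n\ge0}|\phi(\cL_n)|\,t^n
\]
is a rational function over $\setQ$. By \eqref{eq:growth} its radius of convergence exceeds $1/\theta$, so $B(1/\theta)\in\setQ(\theta)=\setQ[\theta]$. Fix an integer $M\ge2$ with $M\,B(1/\theta)\in\setZ[\theta]$.

\smallskip
\emph{Step 2: Markers.}
By \eqref{eq:growth} there are two distinct prime loops $\alpha,\beta$. There are also two distinct loops $v,\bar v$ with $\phi(v)=\phi(\bar v)$, and we let $\bar v$ be the lexicographically smaller one. For an integer $k>M|v|$, to be fixed in Step 3, put
\[
m_i=\alpha^k\beta\,v^i\,\bar v^{\,M-i}\beta\qquad(1\le i\le M).
\]
These $M$ loops are distinct, have a common length $\ell p$, and have the same image. Each contains the word $vs$.

Say that a position $j$ is \emph{marked} in $x\in X$, with \emph{index} $i$, if $x_{[j,j+\ell p]}=m_is$. We claim that
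\begin{equation}\label{eq:overlap}
\text{distinct marked positions differ by at least }\ell p.
\end{equation}
Suppose that $j$ and $j'$ are marked and $j<j'<j+\ell p$. Then $x_{[j',j+\ell p)}$ is a proper suffix of some $m_i$ and a prefix of some $m_{i'}$. It consists of whole prime factors of both, because $x_{j'}=x_{j+\ell p}=s$. Its last factor is $\beta$, so as a prefix of $m_{i'}$ it starts with $k$ factors $\alpha$. But such a run occurs in $m_i$ only at the start. This proves \eqref{eq:overlap}.

\smallskip
\emph{Step 3: Return words.}
Call a loop $g$ \emph{free} if $gs$ contains none of the words $m_is$. The lexicographically least loop with a given image is free, since otherwise we could replace an occurrence of $vs$ by $\bar vs$. Put
\[
\cR_n=\{m_ig: 1\le i\le M,\ g\in\cL_{n-\ell}\text{ free}\},\qquad c_n=|\cR_n|,\qquad b_n=|\phi(\cR_n)|,
\]
with $\cR_n=\emptyset$ for $n<\ell$. For $n\ge\ell$ and each fixed $i$, the words $m_ig\in\cR_n$ have exactly $b_n=|\phi(\cL_{n-\ell})|$ images. This gives the first two assertions of (1), and also
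\[
\xi=1-\theta^{-\ell}M\,B(1/\theta)\in\setZ[\theta,\theta^{-1}].
\]
Neither $B$ nor $M$ depends on $k$, so $\xi>0$ when $k$ is large.

Choose $\nu$ with $\theta<\nu<e^{p\,h(C)}$. By \eqref{eq:growth} there is $q$, independent of $k$, such that for every $n\ge q$ at least $\nu^n$ loops in $\cL_n$ have first prime factor $\beta$. Write a given $n\ge q$ as a sum of integers in $[q,2q)$, and concatenate such loops according to this sum. We obtain at least $\nu^n$ loops in $\cL_n$ with no run of $2qp$ factors $\alpha$. They are free if $k\ge2qp$, and then $c_n\ge\nu^{n-\ell}$ for large $n$. Fix $k$ large enough for all these requirements. Now (1) and (2) hold.

\smallskip
\emph{Step 4: The code.}
Let $(a_n)$ be admissible, with $a_n=Mb_n$ for $n>N$. For each $n\le N$, partition $\cR_n$ into exactly $a_n$ nonempty classes, on each of which $\phi$ is constant. This is possible because $b_n\le a_n\le c_n$. For $x\in X$ define the \emph{tag} $\tau_j(x)$ as follows.
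\begin{itemize}
\item If $j$ is not marked, the tag is blank.
\item If $j$ is marked, the next marked position is $j+np$ with $n\le N$, and $x_{[j,j+np)}\in\cR_n$, the tag is the class of this word.
\item At any other marked position, the tag is the index.
\end{itemize}
Then $\psi(x)_j=(\phi(x_j),\tau_j(x))$ defines a sliding block code refining $\phi$. On a component $C'\ne C$ all tags are blank, so $h(\psi(C'))=h(\phi(C'))$.

If $j<j'$ are consecutive marked positions of $x\in C$, then $r=x_{[j,j')}$ lies in some $\cR_n$. The word $\psi(x)_{[j,j')}$ depends only on $r$, and we denote it by $\psi(r)$. For $n\le N$ it records exactly the class of $r$. For $n>N$ it records exactly the index and $\phi(r)$. In both cases $|\psi(\cR_n)|=a_n$.

Let $A_n$ be the number of words of length $np$ that are concatenations of words $\psi(r)$. The nonblank tags show where the factors begin, so
\[
\sum_{n\ge0}A_nt^n=\sum_{i\ge0}f(t)^i.
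\]
By \eqref{eq:overlap}, the marked positions of a bi-infinite concatenation of words from $\bigcup_n\cR_n$ are exactly the starting positions of these words. Hence every word counted by $A_n$ belongs to $\B(\psi(C))$. Conversely, every word of $C$ extends by boundedly many symbols to a word that begins and ends with $m_1s$. So every word of $\psi(C)$ extends by boundedly many symbols to a word counted by some $A_n$. The radius of convergence of $\sum A_nt^n$ is therefore $e^{-p\,h(\psi(C))}$, which proves (3).
\end{proof}

We must now solve $f(1/\theta)=1$ with an admissible sequence. As in Lind's realization of Perron numbers \cite{Lind}, we use all the embeddings of $\setQ(\theta)$ at once. For a Perron number $\theta>1$, let $\rho$ be the maximum of $1$ and the moduli of the other conjugates of $\theta$. Thus $\rho<\theta$.

\begin{lem}\label{lem:digits}
In the situation of Proposition \ref{prop:marker}, the following hold.
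\begin{enumerate}
\item For every $h'<h$, some admissible sequence gives $h'\le h(\psi(C))<h$.
\item If $e^{p\,h(\phi(C))}>\sqrt{\rho\theta}$, some admissible sequence gives $h(\psi(C))=h$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\xi>0$, we have $Mb_n<\theta^n$ for all $n$. Also $c_n\ge2\theta^n$ for large $n$. In both parts we change finitely many terms of the admissible sequence $(Mb_n)$.

(1) For one large $n$, add $\lfloor\xi\theta^n/2\rfloor$ to the $n$-th term. The result is admissible, and $f(1/\theta)\le1-\xi/2$. The radius of convergence of $f$ exceeds $1/\theta$, so $f<1$ near $1/\theta$. Hence $h(\psi(C))<h$. For large $n$ we also have $f(e^{-ph'})\ge\lfloor\xi\theta^n/2\rfloor e^{-ph'n}>1$, so $h(\psi(C))\ge h'$.

(2) Let $d$ be the degree of $\theta$. For large $n$ put
\[
\delta=\lfloor\xi\theta^n\rfloor,\qquad \gamma=\theta^{2n}\xi-\theta^n\delta.
\]
Then $\gamma\in\setZ[\theta]$, so $\gamma=\sum_{j=0}^{d-1}e_j\theta^j$ with integers $e_j$. We have $0\le\gamma<\theta^n$. Every other embedding $\iota$ of $\setQ(\theta)$ into $\mathbb C$ satisfies
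\[
|\iota(\gamma)|\le\rho^{2n}|\iota(\xi)|+\rho^n\theta^n.
\]
The vector $(e_j)$ is obtained from the vector of all $d$ images of $\gamma$ by inverting a fixed Vandermonde matrix. Therefore $|e_j|=O((\rho\theta)^n)$. By the hypothesis and Proposition \ref{prop:marker}(1), we get $|e_j|\le b_{2n-j}$ for $0\le j<d$ once $n$ is large.

Add $\delta$ to the $n$-th term, and add $e_j$ to the $(2n-j)$-th term for $0\le j<d$. For large $n$ these indices are distinct. Since $M\ge2$, the new term at each such index $i$ lies between $b_i$ and $2\theta^i\le c_i$. So the sequence is admissible, and
\[
f(1/\theta)=(1-\xi)+\delta\theta^{-n}+\gamma\theta^{-2n}=1.
\]
As $f$ is strictly increasing on $[0,1/\theta]$, we conclude that $h(\psi(C))=h$.
\end{proof}

The value $h=h(C)$ needs a separate argument when $X$ is reducible. We use a code similar to the one in \cite[Theorem 3.2]{HJL}.

\begin{lem}\label{lem:top}
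Let $\phi:X\to Y$ be a factor code between sofic shifts and $C$ a component of $X$ with $h(C)>h(Y)$. Then $\phi$ has a refinement $\psi$ such that $h(\psi(C))=h(C)$ and $h(\psi(C'))<h(C)$ for every other component $C'$.
\end{lem}

\begin{proof}
Assume that $\phi$ is $1$-block and that the alphabets of $X$ and $Y$ are disjoint. Let $w$ be a word of $C$ that occurs in no other component. The words of $C$ that avoid $w$ are labels of paths in the Fischer cover that avoid one fixed path. By the Perron--Frobenius theorem, their growth rate is less than $h(C)$. Thus there are $h'<h(C)$ and $A\ge1$ such that, for all $n\ge0$, both $|\B_n(Y)|$ and the number of these words of length $n$ are at most $Ae^{h'n}$.

Fix $n$. Put $\psi(x)_j=x_j$ if $j$ lies in an interval $J$ of length $n$ with $x_J\in\B(C)$, and put $\psi(x)_j=\phi(x_j)$ otherwise. This code refines $\phi$ and is the identity on $C$.

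An interval of length $n$ can meet $[0,n)$ only in an initial or a final segment. So for $x\in C'$ the word $\psi(x)_{[0,n)}$ has the form $u_1u_2u_3$, where $u_2\in\B(Y)$ and $u_1,u_3$ are words of $C$ that avoid $w$. Hence
\[
|\B_n(\psi(C'))|\le(n+1)^2A^3e^{h'n},
\]
which gives $h(\psi(C'))<h(C)$ for large $n$.
\end{proof}

\begin{thm}\label{thm:sofic}
If $\phi:X\to Y$ is a factor code between sofic shifts, then $\cS(\phi)=\{h(Y)\}\cup\cE(\phi)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:comp} gives the inclusion $\subset$, and clearly $h(Y)\in\cS(\phi)$. Let $C$ be a component of period $p$, and let $h\in(h(Y),h(C)]$ be such that $\theta=e^{ph}$ is a Perron number. If $h=h(C)$, use Lemma \ref{lem:top}.

Otherwise Lemma \ref{lem:digits}(1) gives a refinement $\phi'$ of $\phi$ with
\begin{equation}\label{eq:close}
\sqrt{\rho\theta}<e^{p\,h(\phi'(C))}<\theta\quad\text{and}\quad h(\phi'(C'))<h\ \text{ for all components } C'\ne C.
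\end{equation}
Apply Proposition \ref{prop:marker} and Lemma \ref{lem:digits}(2) to $\phi'$. The resulting refinement $\psi$ has $h(\psi(C))=h$, and $h(\psi(C'))<h$ for $C'\ne C$. Thus $h(\psi(X))=h$.
\end{proof}

We turn to shifts of finite type. Call a code $\phi$ on $X$ \emph{uniformly fiber-mixing} if there is $K$ with the following property. Whenever $\phi(x)$ and $\phi(x')$ agree on $[-K,K]$, some $x''\in X$ agrees with $x$ on $(-\infty,-K)$, agrees with $x'$ on $(K,\infty)$, and satisfies
\[
\phi(x'')=\phi(x)_{(-\infty,0)}\,\phi(x')_{[0,\infty)}.
\]
This is a uniform version of the fiber-mixing condition of \cite{Yoo10}. It implies that $\phi(X)$ is of finite type, and it survives recoding of $X$ if $K$ is enlarged.

The next lemma uses the local minimum construction of \cite[Proposition 3.4]{HJL}. We need more than is stated there, so we include a proof, with a different entropy estimate.

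\begin{lem}\label{lem:mix}
Let $\phi$ be a code on a shift of finite type $X$, and let $\epsilon>0$. Then $\phi$ has a uniformly fiber-mixing refinement $\phi'$ with $h(\phi'(C))\le h(\phi(C))+\epsilon$ for every component $C$.
\end{lem}

\begin{proof}
Assume that $X$ is $1$-step and $\phi$ is $1$-block. Fix $n$, order $\B_n(X)$, and write $W_j(x)=x_{[j,j+n)}$. Call $j$ \emph{low} in $x$ if $W_j(x)\le W_i(x)$ whenever $|i-j|\le n^2$. Let $\chi(x)_j$ be $W_j(x)$ if $j$ is low, and blank otherwise. Put $\phi'=(\phi,\chi)$.

In an interval of length $n^2$, all low positions carry the same word $W$. Cut the interval into $n$ pieces of length $n$, and let $i\le i'$ be the first and last low positions in one piece, if there are any. A position between them is low exactly when $W$ occurs there, since its window of radius $n^2$ is covered by the windows of $i$ and $i'$. Moreover $x_{[i,i'+n)}$ is determined by $W$ and $i'-i$, because $i'-i<n$. Hence
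\[
|\B_{n^2}(\chi(X))|\le|\B_n(X)|\,(n^2+1)^n.
\]
For large $n$ this gives $h(\chi(X))\le\epsilon$, and the entropy bound follows.

Within distance $n^2$ of a position that is not low, there is a position carrying a smaller word. So every point has a low position in $[-K,K]$, where $K=n^2|\B_n(X)|$. Suppose that $\phi'(x)$ and $\phi'(x')$ agree on $[-K,K]$. Then some $j\in[-K,K]$ is low in both points, and $W_j(x)=W_j(x')$. The point $x''=x_{(-\infty,j)}x'_{[j,\infty)}$ lies in $X$. It satisfies $W_i(x'')=W_i(x)$ for $i\le j$ and $W_i(x'')=W_i(x')$ for $i\ge j$. In particular $j$ is low in $x''$.

Let $i\ge j$. In both $x'$ and $x''$, deleting the positions to the left of $j$ from the window of $i$ does not change the least word in that window, because $j$ is low. Hence $\chi(x'')_i=\chi(x')_i$. By symmetry $\chi(x'')_i=\chi(x)_i$ for $i\le j$. So $x''$ is the required point.
\end{proof}

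\begin{lem}\label{lem:sft}
In Proposition \ref{prop:marker}, suppose that $X$ is of finite type and $\phi$ is uniformly fiber-mixing. Then, for every admissible sequence, the code $\psi$ constructed in the proof has an image of finite type.
\end{lem}

\begin{proof}
We keep the notation of that proof. By \eqref{eq:overlap} and the definition of the tags, among points $x$ in which a given position $j$ is marked,
\begin{equation}\label{eq:cut}
x_{(-\infty,j)}\text{ determines }\psi(x)_{(-\infty,j)},\quad\text{and}\quad x_{[j,\infty)}\text{ determines }\psi(x)_{[j,\infty)}.
\end{equation}
Let $K$ be a fiber-mixing constant for $\phi$, and put $L=K+(N+\ell)p$. Suppose that $\psi(x)$ and $\psi(x')$ agree on $[-L,L]$. It suffices to find $x''\in X$ with
\[
\psi(x'')=\psi(x)_{(-\infty,0)}\psi(x')_{[0,\infty)},
\]
for then every word of length $2L+1$ is synchronizing for $\psi(X)$.

The points $x$ and $x'$ have the same marked positions in $[-L,L]$. If $j$ is one of them, then $x''=x_{(-\infty,j)}x'_{[j,\infty)}$ works by \eqref{eq:cut}.

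Suppose there are none. Let $j<-L$ be the last negative marked position of $x$, and let $j'>L$ be the first positive marked position of $x'$. If these do not exist, put $j=-\infty$ or $j'=\infty$. Let $I$ be the set of integers in $[j+\ell p,j']$. Fiber-mixing gives a point $\tilde x$ that agrees with $x$ up to position $j+\ell p$, agrees with $x'$ from position $j'$ on, and has image $\phi(x)_{(-\infty,0)}\phi(x')_{[0,\infty)}$.

If $I$ is finite, replace $\tilde x_I$ by the lexicographically least word of $X$ with the same image and the same first and last symbols. This word does not contain $vs$. If $I$ is infinite, make this replacement on each of an increasing sequence of finite intervals exhausting $I$, and take a limit point. In both cases we obtain $x''\in X$ that has the three stated properties of $\tilde x$ and has no occurrence of $vs$ within $I$.

By \eqref{eq:overlap}, no position strictly between $j$ and $j'$ is marked in $x''$. If $j$ is finite, then neither $x$ nor $x''$ has a marked position in $(j,j+Np]$. So both have the same tag at $j$, namely the index. By \eqref{eq:cut}, the tags of $x''$ agree with those of $x$ before $j$, and with those of $x'$ from $j'$ on. Thus $\psi(x'')$ is as required.
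\end{proof}

The following theorem completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:sft}
If $\phi:X\to Y$ is a factor code and $X$ is of finite type, then $\cS_0(\phi)\setminus\{h(Y)\}=\cE(\phi)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:sofic} gives the inclusion $\subset$. For the converse, let $C$ and $h$ be as in the proof of that theorem.

If $h=h(C)$, apply Lemma \ref{lem:mix} with a small $\epsilon$ to the code from Lemma \ref{lem:top}. The new code has an image of finite type. The image of $C$ still has entropy $h$, and the images of the other components still have smaller entropy.

If $h<h(C)$, take a refinement $\phi'$ satisfying \eqref{eq:close}. These inequalities are strict, so by Lemma \ref{lem:mix} we may take $\phi'$ to be uniformly fiber-mixing. Lemma \ref{lem:digits}(2) then gives a refinement $\psi$ with $h(\psi(X))=h$, and $\psi(X)$ is of finite type by Lemma \ref{lem:sft}.
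\end{proof}

\begin{rem}
Let $h\in\cE(\phi)$, and let $X'\subset X$ be any subshift with $h(X')<h$. In Theorems \ref{thm:sofic} and \ref{thm:sft}, the code onto the intermediate shift of entropy $h$ can be chosen to be injective on $X'$. Indeed, form the code of Lemma \ref{lem:top} with $X'$ in place of $C$. It is the identity on $X'$, and the same count shows that for large $n$ the image of $X$ has entropy less than $h$. Now apply the theorems to this code.
\end{rem}

\section{Decompositions at the lower endpoint}

Let $\phi:X\to Y$ be a factor code on an irreducible shift of finite type. Then $h(Y)\in\cS_0(\phi)$ exactly when $\phi$ passes through a finite-to-one cover of $Y$ by a shift of finite type. In related work, Yoo \cite[\S3]{Yoo17} splits $\phi$ into a code of class degree one followed by a finite-to-one code, and remarks that the shift in the middle cannot always be taken to be of finite type.

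By \cite{BKM}, an irreducible sofic shift is almost of finite type if and only if its Fischer cover is bi-closing, and in that case the cover has the following minimality property. We recall the argument, to make clear that $\phi$ need not be finite-to-one.

\begin{prop}[\cite{BKM}]\label{prop:BKM}
Let $Y$ be almost of finite type, with Fischer cover $\pi:F\to Y$. Every factor code $\phi$ from an irreducible shift of finite type $X$ onto $Y$ has the form $\pi\circ\psi$ for a factor code $\psi:X\to F$. In particular $h(Y)\in\cS_0(\phi)$.
\end{prop}

\begin{proof}
The fiber product of $\phi$ and $\pi$ is of finite type, and its projection onto $X$ is bi-closing. By Lemma \ref{lem:comp}(1), some component $P$ of it has an image of entropy $h(X)$, and so maps onto $X$. A bi-closing factor code between irreducible shifts of finite type is constant-to-one \cite{Nas}. Since $\pi$ has a fiber consisting of one point, $P\to X$ is a conjugacy. Its inverse followed by the projection to $F$ is a code $\psi$ with $\phi=\pi\circ\psi$. This code is onto because $h(\psi(X))\ge h(Y)=h(F)$.
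\end{proof}

For the converse we build one cover that contains both the right and the left Fischer cover.

\begin{thm}\label{thm:nonAFT}
Let $Y$ be an irreducible sofic shift that is not almost of finite type. Then there is a factor code $\phi$ from an irreducible shift of finite type $X$ onto $Y$ with $h(Y)\notin\cS_0(\phi)$. If $Y$ is mixing, $X$ can be chosen to be mixing.
\end{thm}

\begin{proof}
Let $G_R$ and $G_L$ be the minimal right-resolving and left-resolving presentations of $Y$. Let $w$ be a nonempty focusing word, and choose paths $\gamma_R$ in $G_R$ and $\gamma_L$ in $G_L$ with label $w$. Form $G$ from the disjoint union of $G_R$ and $G_L$ by adding two new paths labeled $w$. One runs from the start of $\gamma_R$ to the end of $\gamma_L$, and the other from the start of $\gamma_L$ to the end of $\gamma_R$. The graph $G$ is irreducible, and it is primitive if $G_R$ is.

A path in $G$ between old vertices that uses new paths has a label $u_0wu_1w\cdots wu_r$ in which each of $u_0w$, $wu_iw$ $(0<i<r)$ and $wu_r$ is a label in $G_R$ or $G_L$. Since $w$ is synchronizing, the whole label belongs to $\B(Y)$. So the labeling is a factor code $\phi$ from $X=\X_G$ onto $Y$.

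Suppose that $\phi=\eta\circ\psi$, where $Z=\psi(X)$ is of finite type and $h(Z)=h(Y)$. The shift $Z$ is irreducible, and its subshift $\psi(\X_{G_R})$ factors onto $Y$. Comparing entropies gives $\psi(\X_{G_R})=Z$.

Assume that $\eta$ identifies two distinct left asymptotic points $z,z'$. Since $Z$ is an irreducible shift of finite type, we can change their common past far to the left so that $y=\eta(z)=\eta(z')$ contains $w$ infinitely often to the left. Then $y$ has just one preimage in $\X_{G_R}$. But $z$ and $z'$ lift to two distinct such preimages, a contradiction. So $\eta$ is right closing.

The mirror argument with $G_L$ shows that $\eta$ is left closing. Then $Y$ is almost of finite type, contrary to the hypothesis.
\end{proof}

\begin{exam}\label{exam}
The following counterexample to the finite type part of \cite[Conjecture 3.6]{HJL} can be checked directly. Take two vertices $I$ and $J$. Put two loops at $I$, labeled $0$ and $a$, and two loops at $J$, labeled $0$ and $b$. Add an edge $I\to J$ labeled $0$ and an edge $J\to I$ labeled $c$. The edge shift $X$ is mixing. Let $\phi:X\to Y$ be the factor code given by the labels. No word $b0^na$ occurs in $Y$.

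Suppose that $\phi=\eta\circ\psi$, with $Z=\psi(X)$ of finite type and $h(Z)=h(Y)$. Then $\eta^{-1}(0^\infty)$ is finite, so it consists of periodic points. Let $x_I$ and $x_J$ be the fixed points of $X$ labeled $0^\infty$, and let $x$ be a path labeled $0^\infty$ that crosses from $I$ to $J$. The periodic point $\psi(x)$ is left asymptotic to $\psi(x_I)$ and right asymptotic to $\psi(x_J)$. Hence $\psi(x_I)=\psi(x_J)$.

Now take the path at $J$ labeled $\cdots bb00\cdots$ and the path at $I$ labeled $\cdots00aa\cdots$. The $\psi$-image of the first is right asymptotic to this common fixed point, and the $\psi$-image of the second is left asymptotic to it. As $Z$ is of finite type, the two images can be joined along a long common block. Applying $\eta$ produces a word $b0^na$ in $Y$, a contradiction. By Theorem \ref{thm:main}, therefore,
\[
\cS_0(\phi)=(h(Y),h(X)]\cap\cP,\qquad\text{although } h(Y)\in\cP.
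\]
\end{exam}

Finally we consider an individual code. The next proposition shows that a finiteness statement like Boyle's \cite{Boy} holds at the lower endpoint even when $\phi$ is infinite-to-one.

\begin{prop}\label{prop:finite}
Let $G$ be an irreducible graph with $V$ vertices, let $\phi:\X_G\to Y$ be a $1$-block factor code, and put $k=V^{2V^2}$. Suppose that $\psi$ refines $\phi$ and that $\psi(\X_G)$ is of finite type with entropy $h(Y)$. Then, up to a conjugacy of its image, $\psi$ is a code with memory and anticipation $k$ whose output symbol determines the $\phi$-label of the central edge.
\end{prop}

\begin{proof}
Write $\phi=\eta\circ\psi$. Then $\eta$ has no diamonds. Let $H$ be the set of pairs of edges $(x_0,x'_0)$ with $\psi(x)=\psi(x')$. Call two paths on the same index set \emph{linked} if all their pairs of corresponding edges lie in $H$. Linked paths have the same label. We make two observations.

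(i) \emph{Finite paths with the same label and the same endpoints are linked.} Extend them by common tails. The $\psi$-images of the two points differ in finitely many coordinates and have the same image under $\eta$. So they are equal.

(ii) \emph{Linked bi-infinite paths $x,x'$ have the same image under $\psi$.} The pair $(x_n,x'_n)$ occurs in a pair of points with equal $\psi$-images. Replace the tails of $x,x'$ to the right of $n$ by the tails of these points, and do the same to the left of $-n$. As in (i), the two new points have equal $\psi$-images. Now let $n\to\infty$.

Consider the equivalence relation generated by linking on paths of length $2k+1$, and let $\psi'(x)_j$ be the class of $x_{[j-k,j+k]}$. This class determines $\phi(x_j)$. It suffices to show that $\psi$ and $\psi'$ have the same fibers. Clearly $\psi(x)=\psi(x')$ implies $\psi'(x)=\psi'(x')$.

Suppose that $\psi'(x)=\psi'(x')$, and fix $j$. Take a shortest chain $\gamma_0,\dots,\gamma_r$ of consecutively linked paths from $x_{[j-k,j+k]}$ to $x'_{[j-k,j+k]}$. By (i), no three of them have the same pair of endpoints, so $r+1\le2V^2$. Run the $r+1$ paths simultaneously. Their tuple of vertices takes at most $k$ values, so it repeats on each side of the central edge.

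Repeating the resulting cycles forever gives consecutively linked bi-infinite paths with the same central edges as $\gamma_0,\dots,\gamma_r$. By (ii) they all have the same $\psi$-image, so $(x_j,x'_j)\in H$. This holds for every $j$, and (ii) gives $\psi(x)=\psi(x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Proposition \ref{prop:BKM} and Theorem \ref{thm:nonAFT} give the equivalence. To decide whether $h(Y)\in\cS_0(\phi)$, recode $\phi$ as a labeling of an irreducible graph. Up to renaming symbols, only finitely many block codes have the form described in Proposition \ref{prop:finite}. For each of them one can decide whether the image is of finite type \cite[\S3.4]{LM}. One can also decide whether its entropy is $h(Y)$, by comparing the spectral radii of right-resolving presentations.
\end{proof}

\end{document}
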